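\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\poly}{\mathop\mathrm{poly}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Characterization of Sublinear Query\\ Low-Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the classes of matrices for which a relative-error low-rank approximation can be computed from a sublinear number of entries. The familiar obstruction is one large entry hidden at an unknown position, and we show that it is the only obstruction. For \emph{every} class closed under taking principal submatrices, finding a rank-$k$ matrix $B$ with $\norm{A-B}_F^2\le(1+\epsilon)\norm{A-A_k}_F^2+\delta^2$ is equivalent, up to $\poly(k/\epsilon,\log(n/\delta))$ factors in the number of queries per row, to locating a single entry planted on top of a known low-rank matrix.

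For convex classes we express this cost through a weighted form of diagonal dominance, the \emph{dominance number}. It gives the query complexity up to the same factors when queries may be noisy. When queries are exact, it decides whether $n^{2-\Omega(1)}$ queries suffice. This answers a question of Musco and Woodruff. As one application, we show that their sublinear time result for positive semidefinite matrices needs only the principal submatrices of order $k+2$ to be semidefinite, and that order $k-2$ is not enough.
\end{abstract}

\section{Introduction}

Low-rank approximation replaces an $n\times n$ matrix by a product of two thin factors, which are much cheaper to store and to apply. The standard requirement is relative error in the Frobenius norm. Given $A$, a rank $k$ and an accuracy $\epsilon$, we look for $B$ of rank at most $k$ with
\begin{align}\label{eq:rel}
\norm{A-B}_F^2\le(1+\epsilon)\norm{A-A_k}_F^2,
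\end{align}
where $A_k$ is the truncated singular value decomposition of $A$.

Frieze, Kannan, and Vempala \cite{FKV04} showed that a few rows, sampled in proportion to their squared norms, give additive error $\epsilon\norm{A}_F^2$. Deshpande, Rademacher, Vempala, and Wang \cite{DRVW06} reduced the error by sampling repeatedly from the residual. Clarkson and Woodruff \cite{CW13} achieved \eqref{eq:rel} in input sparsity time. Each of these algorithms reads all of $A$, if only to compute the row norms.

For arbitrary inputs this cannot be avoided. Start from a low-rank matrix and change one entry at a random position. The result still has low rank, so an algorithm achieving \eqref{eq:rel} must find the change, which takes $\Omega(n^2)$ queries.

\subsection{Low-Rank Approximation of Structured Matrices}

Musco and Woodruff \cite{MW17} observed that this argument breaks down for positive semidefinite (PSD) matrices, where a large entry forces a large diagonal entry. They then gave an algorithm, based on ridge leverage scores of $A^{1/2}$, that achieves \eqref{eq:rel} with $\tilde O(nk/\epsilon^{2.5})$ queries. Bakshi, Chepurko, and Woodruff \cite{BCW20} improved this to a nearly optimal $\tilde O(nk/\epsilon)$, and obtained the same bound for distance matrices of negative type. Recently, Bhattacharjee, Epperly, Musco, and Tian \cite{BEMT26} showed how to sample a row of a PSD matrix by its squared norm in $O(n)$ time.

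Other classes have been studied one at a time. Matrices of distances between two point sets admit sublinear algorithms with additive error \cite{BW18,IVWW19}, but \eqref{eq:rel} requires $\Omega(n^2)$ queries for them \cite{BW18}. There are also sublinear query algorithms for PSD Toeplitz matrices \cite{KLMMS23}, and for general matrices under incoherence assumptions \cite{CD13,KS14}. Each of these algorithms is built around the particular structure of its class.

It has not been clear what the tractable classes have in common. The failure of one lower bound argument does not supply an algorithm, and a class might be hard for reasons unrelated to single entries. Musco and Woodruff asked whether some parameter, possibly a kind of diagonal dominance, characterizes when few adaptive queries suffice.

\subsection{Our Results}

We answer this question for classes that are closed under taking principal submatrices. For a kernel or distance matrix, this says only that data points may be deleted. We normalize entries to lie in $[-1,1]$ and allow an additive error $\delta^2$, paying $\poly\log(n/\delta)$ for it. After rescaling $\epsilon$, this gives \eqref{eq:rel} whenever $\norm{A-A_k}_F\ge\delta$. Since a class contains its own submatrices, we compare costs per row, maximized over all sizes up to $n$.

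Our first result concerns the \emph{spike problem}. We are given a rank-$k$ matrix $B$ and promised that almost all of $A-B$ is concentrated at one off-diagonal position and its transpose. The task is to find that position. We show that for every class, low-rank approximation and the spike problem have the same cost up to $\poly(k/\epsilon,\log(n/\delta))$ factors, a shift of $2$ in the rank, and a polynomial change in $\delta$ (Theorem \ref{thm:main}). In particular, a crude approximation algorithm for a class, with output of any rank, can be converted into a $(1+\epsilon)$-approximation algorithm (Corollary \ref{cor:boost}).

For convex classes we identify the cost explicitly. Let $\rho=\norm{A-A_k}_F+\delta$. We ask for nonnegative weights $W_{ij}$ such that every off-diagonal perturbation $\Delta$ that keeps $A$ in the class satisfies
\begin{align}\label{eq:dom}
\max_{i,j}|\Delta_{ij}|\le\sum_{i,j}W_{ij}|\Delta_{ij}|+\frac1{100}\left(\norm{\Delta}_F+\rho\right).
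\end{align}
The \emph{dominance number} is the least $\norm{W}_F^2$, for the worst $A$ in the class. It measures how many entries must be watched, in addition to the diagonal, to control all the others. If queries may return unbiased noisy values, then the dominance number is the query complexity of low-rank approximation, up to factors as above and a constant shift in the rank (Theorem \ref{thm:dom}). The upper bound holds for exact queries as well.

Exact queries could be more powerful, since an algorithm might decode information from tiny changes in many entries. We show that this never decides whether a convex class is tractable. Such a class admits algorithms with $n^{2-\Omega(1)}$ exact queries if and only if its dominance number is $n^{2-\Omega(1)}$, and this holds if and only if a single entry can be hidden in only $n^{2-\Omega(1)}$ positions (Theorem \ref{thm:dichotomy}). Thus whenever the folklore lower bound fails by a polynomial factor, a sublinear query algorithm exists.

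These results reduce algorithm design for a new class to checking an inequality. Section \ref{sec:apps} does this for locally PSD matrices, for nonsymmetric sectorial matrices, and for directed metrics. Table \ref{tab} summarizes the bounds. For PSD matrices themselves, our dependence on $k$ and $\epsilon$ is worse than that of \cite{MW17,BCW20}. The characterization concerns queries. Our general reduction is also efficient in time, but we make no such claim for the generic spike search in convex classes.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
\textbf{Source}&\textbf{Class}&\textbf{Queries}\\\hline
\cite{MW17}&PSD&$\tilde O(nk/\epsilon^{2.5})$ and $\Omega(nk/\epsilon)$\\\hline
\cite{BCW20}&PSD, negative type distances&$\tilde O(nk/\epsilon)$\\\hline
\cite{BW18}&distances between two point sets&$\Omega(n^2)$\\\hline
\multicolumn{3}{|c|}{\textbf{Our Results}}\\\hline
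Theorem \ref{thm:main}&any class&equivalent to the spike problem\\\hline
Theorem \ref{thm:dom}&any convex class, noisy queries&equivalent to the dominance number\\\hline
Theorem \ref{thm:dichotomy}&any convex class, exact queries&$n^{2-\Omega(1)}$ iff entries cannot hide\\\hline
Theorem \ref{thm:local}&principal submatrices of order $k+2$ PSD&$\tilde O(n\poly(k/\epsilon))$\\\hline
Theorem \ref{thm:local}&principal submatrices of order $k-2$ PSD&$\Omega(n^2)$\\\hline
Theorem \ref{thm:metric}&directed metrics&$\tilde O(9^k n\poly(k/\epsilon))$\\\hline
\end{tabular}
\caption{Query bounds for relative-error low-rank approximation. Our classes are closed under principal submatrices, and our bounds allow an additive error $\delta^2$ at polylogarithmic cost.}
\label{tab}
\end{table}

\subsection{Algorithm Overview}

Suppose we hold a rank-$k$ approximation $B$, and scale the residual $R=A-B$ so that $\norm{R}_F\le1$. By adaptive sampling \cite{DRVW06}, we can improve $B$ if we can sample rows of $R$ by their squared norms. For this it is enough to discover each entry with probability proportional to $R_{ij}^2$.

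Consider the entries of size about $\tau$, and keep each index with probability $p\approx\tau^2$. Conditioned on $i$ and $j$ being kept, the entries that involve any other index have expected squared mass at most $p$. Apart from $R_{ii}$ and $R_{jj}$, which we can inspect, the sampled principal submatrix is therefore an instance of the spike problem. It also belongs to our class. One trial finds a given entry with probability about $p^2$, so about $1/p$ trials find it with probability about $\tau^2$. Each trial involves $np$ rows. The total is $O(n)$ rows, at every scale $\tau$. Separating magnitudes by subsampling is a standard streaming technique \cite{IW05}. Here we subsample indices, which preserves the structure of $A$.

To find a spike in a convex class, we keep a set of suspect entries and repeatedly halve it. At any \emph{given} matrix, duality turns \eqref{eq:dom} into affine upper bounds on all entries. These bounds are valid for every candidate input and nearly tight at the given matrix. We do not know the input, but a second application of the minimax theorem yields bounds that are nearly tight, on average over the suspects, at \emph{every} candidate. All the bounds can be estimated from $\tilde O(\norm{W}_F^2)$ samples, and they clear most of the suspects.

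Several earlier ideas lie behind this step. The weights are an analog of fractional certificates for Boolean functions \cite{Aar08,GSS16}. Halving with certificates appears in exact learning \cite{Heg95}. The near optimality of affine estimators over convex sets goes back to \cite{Don94,JN09}, and convexity plays a related role in interactive decision making \cite{FRSS22}.

\subsection{Some Further Intuition on the Lower Bounds}

With noisy queries, any algorithm provides its own weights. Let $q_{ij}$ be the expected number of times it queries entry $(i,j)$ of $A$. If $\sum\sqrt{q_{ij}}|\Delta_{ij}|$ is small, then an oracle for $A+\Delta$ can almost always answer as if the input were $A$, and remain unbiased by making rare large corrections. Hence $W=2\sqrt q$ must satisfy \eqref{eq:dom}.

With exact queries we need perturbations that are exactly zero away from the spike. A large dominance number provides only perturbations with one large entry and an arbitrary remainder, and the remainder may reveal where that entry is. We pass to a small principal submatrix. Perturbations whose large entries fall outside it now act as free noise, and a leverage score argument shows that they can cancel the remainder exactly.

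\subsection{Open Questions}

For convex classes with exact queries, we show that the dominance number decides whether the exponent is below $2$. We do not know whether it also gives the exponent. We have no closed form for the cost of the spike problem in nonconvex classes. It would also be interesting to reduce the overhead of our reduction far enough to recover the $\tilde O(nk/\epsilon)$ bound for PSD matrices, and to find general conditions under which few queries imply sublinear running time.

\subsection{Paper Outline}

\noindent\textbf{Section \ref{sec:model}: Classes, Spikes, and Dominance.} We define the model and the parameters.

\smallskip\noindent\textbf{Section \ref{sec:row}: Row Sampling.} We use a spike solver to sample rows of a residual.

\smallskip\noindent\textbf{Section \ref{sec:full}: Full Algorithm.} We prove the equivalence for arbitrary classes.

\smallskip\noindent\textbf{Section \ref{sec:convex}: Convex Classes.} We solve the spike problem using the dominance number.

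\smallskip\noindent\textbf{Section \ref{sec:lower}: Lower Bounds.} We complete the characterizations for noisy and exact queries.

\smallskip\noindent\textbf{Section \ref{sec:apps}: Applications.} We apply the results to specific classes.

\section{Classes, Spikes, and Dominance}\label{sec:model}

We write $\norm{M}_{\max}$ for the largest absolute entry of $M$, $|M|$ for its entrywise absolute value, and $\ip{M,N}=\sum M_{ij}N_{ij}$. The rows and columns of $M$ are $M_{i,*}$ and $M_{*,j}$, and $M[P]$ is the principal submatrix on $P$. A \emph{pair} is a set $\{i,j\}$ with $i\ne j$, and its entries are $(i,j)$ and $(j,i)$. We assume $n\ge2$ and $\epsilon,\delta\in(0,1]$. In our bounds, $\tilde O$ hides powers of $\log(n/\delta)$.

A \emph{class} $\C$ is a set of square matrices with entries in $[-1,1]$ that is closed under taking principal submatrices. Its $n\times n$ members form $\C_n$. The class is \emph{convex} if every $\C_n$ is closed and convex. Algorithms know $\C$.

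An \emph{exact} oracle returns $A_{ij}$. An oracle with \emph{noise level} $\nu$ answers each query to $(i,j)$ with a fresh independent sample from a fixed unknown distribution. This distribution has mean $A_{ij}$ and variance $\sigma_{ij}^2$, where $\sigma_{ii}=0$ and $\sum\sigma_{ij}^2\le\nu^2$. An exact oracle is a special case.

\begin{definition}[Query Complexity]
$Q(n,k,\epsilon,\delta)$ is the least worst-case number of exact queries with which a randomized algorithm, for any given $\nu\ge\delta$ and any $A\in\C_n$, outputs with probability at least $2/3$ a matrix $B$ of rank at most $k$ such that
\begin{align}\label{eq:goal}
\norm{A-B}_F^2\le(1+\epsilon)\norm{A-A_k}_F^2+\epsilon\nu^2.
\end{align}
$Q^*$ is defined in the same way, but the algorithm must succeed for every oracle with noise level $\nu$.
\end{definition}

\begin{definition}[Spike Problem]
Let $0<\eta\le1/10$. We are given $\tau\ge\delta$, a matrix $B$ of rank at most $k$, and an oracle for $A\in\C_n$. We are promised that $R=A-B$ has a pair $\{i,j\}$, the spike, with
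$$\tau\le\max(|R_{ij}|,|R_{ji}|)\le2\tau,$$
and that the squares of all other entries of $R$ sum to at most $\eta^2\tau^2$. We must output $\{i,j\}$ with probability at least $2/3$. The query complexity is $S(n,k,\eta,\delta)$ for exact oracles and $S^*(n,k,\eta,\delta)$ for oracles with noise level $\eta\tau$.
\end{definition}

When the promise fails, we stop a spike solver at its query bound and let it return any pair.

Fix $\theta=1/100$. Call $\Delta$ \emph{admissible} for $A\in\C_n$ if it has zero diagonal and $A+\Delta\in\C_n$.

\begin{definition}[Dominance Number]\label{def:dom}
For $A\in\C_n$ let $\rho=\norm{A-A_k}_F+\delta$. A nonnegative matrix $W$ dominates $A$ if every admissible $\Delta$ satisfies
$$\norm{\Delta}_{\max}\le\ip{W,|\Delta|}+\theta(\norm{\Delta}_F+\rho).$$
$D(n,k,\delta)$ is the supremum over $A\in\C_n$ of the minimum of $\norm{W}_F^2$ over $W$ that dominate $A$.
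\end{definition}

The all ones matrix shows that $D\le n^2$. In a convex class it is enough to check that
\begin{align}\label{eq:local}
\norm{\Delta}_{\max}\le\ip{W,|\Delta|}+\theta\rho\qquad\text{for all admissible $\Delta$ with }\norm{\Delta}_F\le\rho.
\end{align}
Indeed, if $\norm{\Delta}_F>\rho$ then $\rho\Delta/\norm{\Delta}_F$ is admissible, and we can apply \eqref{eq:local} to it and rescale.

Our last parameter records exactly what the folklore lower bound can prove.

\begin{definition}[Hiding Number]
$H(n,k,\delta)$ is the largest $h$ for which there are $A\in\C_n$, a number $\tau\ge\delta$ with $\norm{A-A_k}_F\le\tau/10$, and $h$ pairs, each of which supports an admissible $\Delta$ with $\norm{\Delta}_{\max}\ge\tau$. Here $\Delta$ must vanish outside the two entries of its pair.
\end{definition}

All these quantities are nonincreasing in $\delta$. A bar denotes cost per row, so that for example
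$$\bar S(n,k,\eta,\delta)=1+\max_{2\le n'\le n}S(n',k,\eta,\delta)/n'.$$
We will use two simple query procedures.

\begin{lemma}[Linear Estimation]\label{lem:est}
Let $B$, $W$ and $L^1,\dots,L^N$ be known matrices with $|L^f|\le W$ entrywise, and let $\alpha\le1$ and $\beta\le1/2$. With $O(\alpha^{-2}\log(N/\beta))$ queries at noise level $\nu$ we can, with probability $1-\beta$, estimate every $\ip{L^f,A-B}$ to within $\alpha\norm{W}_F(\norm{A-B}_F^2+\nu^2)^{1/2}$.
\end{lemma}
\begin{proof}
Assume $W\ne0$. Sample an entry $e$ with probability $p_e=W_e^2/\norm{W}_F^2$, and let $y$ be the oracle's answer. Then $L^f_e(y-B_e)/p_e$ is unbiased and has second moment at most $\norm{W}_F^2(\norm{A-B}_F^2+\nu^2)$. Take the median of $O(\log(N/\beta))$ averages of $\lceil4/\alpha^2\rceil$ samples, using the same samples for every $f$.
\end{proof}

\begin{lemma}[Direct Search]\label{lem:direct}
Let $T$ be a set of off-diagonal entries, and let the noise level on $T$ be at most $\tau/10$. Suppose that $|A_e-B_e|\ge\tau$ for some $e\in T$, and that $|A-B|$ is at most $\tau/10$ on the entries of $T$ outside the pair of $e$. Query each entry of $T$ once and return the pair of the answer farthest from $B$. This is the pair of $e$ with probability at least $15/16$.
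\end{lemma}
\begin{proof}
By Chebyshev's inequality and a union bound, all answers are accurate to $0.4\tau$ with probability at least $15/16$. The observed deviation is then at least $0.6\tau$ at $e$ and at most $0.5\tau$ outside its pair.
\end{proof}

\section{Row Sampling}\label{sec:row}

In this section $B$ has rank at most $k$, $R=A-B$, and $\sigma^2=\sum\sigma_{ij}^2$. We choose units so that
\begin{align}\label{eq:promise}
\norm{R}_F^2+\sigma^2\le1.
\end{align}
We assume a spike solver with parameter $\eta$ that works at all scales $\tau\ge1/(2n)$ in these units, and makes at most $qn'$ queries on inputs of size $n'\le n$, where $q\ge1$. The following algorithm outputs a list of row indices. It takes an integer parameter $s$.

\paragraph{Algorithm 1: Row Sampling}
\begin{enumerate}
\item Read the diagonal. Perform $2s$ independent trials, each of which outputs $i$ with probability $\frac12(\frac1n+R_{ii}^2)$ and outputs nothing with the remaining probability.
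\item For each $\tau\in\{1,\frac12,\dots,2^{-\lceil\log_2n\rceil}\}$, set $p=\eta^2\tau^2/8$ and perform $N_\tau=\lceil32s\tau^2/p^2\rceil$ independent trials as follows.
\begin{enumerate}
\item Put each index in $P$ independently with probability $p$. End the trial if $|P|<2$.
\item If $|R_{ll}|>\eta\tau/2$ for some $l\in P$, choose such an $l$ and run direct search on the off-diagonal entries of row and column $l$ of $A[P]$. Otherwise run the spike solver on $A[P]$, $B[P]$ and $\tau$. Either case returns a pair in $P$.
\item Query the two entries of this pair again. If either answer differs from $B$ by at least $\tau/2$, accept the pair and output one of its two indices at random.
\end{enumerate}
\end{enumerate}

\begin{lemma}[Row Sampling]\label{lem:row}
Assume \eqref{eq:promise}, and let $\lambda_i$ be the expected number of times Algorithm 1 outputs $i$. Then $\lambda_i>0$, and there are $u_i\ge0$ with $\sum u_i\le16\sigma^2/\eta^2$ such that
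$$\lambda_i\ge s\left(\norm{R_{i,*}}_2^2-u_i\right),\qquad\sum_i\lambda_i=O(s\log n).$$
The total size $\Gamma$ of the sets $P$ has expectation $O(sn\log n/\eta^2)$, and the number of queries is at most $n+3q\Gamma$.
\end{lemma}
\begin{proof}
Say that $\{i,j\}$ has \emph{level} $\tau$ if $\tau$ is one of the values in Step 2 and $\tau\le\max(|R_{ij}|,|R_{ji}|)<2\tau$. A pair with no level has entries smaller than $1/n$, so such pairs contribute at most $1/n$ to any squared row norm. Step 1 adds $s(1/n+R_{ii}^2)$ to $\lambda_i$, which accounts for these pairs and for the diagonal.

Call a pair of level $\tau$ \emph{noisy} if $\sigma_{ij}^2+\sigma_{ji}^2>\eta^2\tau^2/2$. Let $u_i$ be the sum of $R_{ij}^2$ over noisy pairs $\{i,j\}$. A noisy pair has $R_{ij}^2+R_{ji}^2<8\tau^2<16(\sigma_{ij}^2+\sigma_{ji}^2)/\eta^2$, which gives the bound on $\sum u_i$.

Now fix a pair $\{i,j\}$ of level $\tau$ that is not noisy, and a trial at that level. With probability $p^2$ we have $i,j\in P$. Condition on this. Any entry outside $\{i,j\}\times\{i,j\}$ involves a further index, so it lies in $P\times P$ with probability at most $p$. By \eqref{eq:promise} and Markov's inequality, with probability at least $1/2$,
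\begin{align}\label{eq:isolated}
\sum_{e\in P^2\setminus\{i,j\}^2}(R_e^2+\sigma_e^2)\le2p=\eta^2\tau^2/4.
\end{align}
Suppose this holds. The total variance on $A[P]$ is then at most $\eta^2\tau^2$. If Step 2(b) finds an index $l$, then $l\in\{i,j\}$ by \eqref{eq:isolated}, and Lemma \ref{lem:direct} applies. If it does not, then $R_{ii}^2+R_{jj}^2\le\eta^2\tau^2/2$. Since $A[P]\in\C$ and $B[P]$ has rank at most $k$, we then have a valid instance of the spike problem. In both cases Step 2(b) returns $\{i,j\}$ with probability at least $2/3$. By Chebyshev's inequality, Step 2(c) rejects it with probability at most $2\eta^2\le1/50$.

So the trial accepts $\{i,j\}$ with probability at least $p^2/4$. Over all trials this pair adds at least $N_\tau p^2/8\ge4s\tau^2\ge sR_{ij}^2$ to $\lambda_i$. Summing over $j$ gives the lower bound on $\lambda_i$.

For the upper bound, a given pair is returned by Step 2(b) with probability at most $p^2$. The answers in Step 2(c) are fresh, so by Markov's inequality a trial accepts with probability at most
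$$p^2\sum_e\frac{R_e^2+\sigma_e^2}{(\tau/2)^2}\le\frac{4p^2}{\tau^2}.$$
Each level therefore outputs $O(s)$ indices in expectation. The sets at one level have expected total size $N_\tau np=O(sn/\eta^2)$, and a trial makes at most $3q|P|$ queries.
\end{proof}

\section{Full Low-Rank Approximation Algorithm}\label{sec:full}

For a matrix $B$, let $\Phi(B)=\norm{A-B}_F^2+\nu^2$, and let $\Phi^*=\Phi(A_k)$. Our goal \eqref{eq:goal} is exactly $\Phi(B)\le(1+\epsilon)\Phi^*$. We first show how to improve $B$ when we know an upper bound $\rho^2$ on $\Phi(B)$. This follows adaptive sampling \cite{DRVW06}. The algorithm will not need to know the sampling probabilities, and the rows it reads may be noisy. Below, $C$ is a sufficiently large constant.

\paragraph{Algorithm 2: Refinement of $B$ at scale $\rho$}
\begin{enumerate}
\item Work in units where $\rho=1$. If the oracle is noisy, replace every query by the average of $r=\lceil C/(\epsilon\eta^2)\rceil$ queries.
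\item Run Algorithm 1 with $s=\lceil Ck/\epsilon\rceil$. Stop and return $B$ if its Step 1 probabilities sum to more than one, or if $\Gamma$ or the number of indices exceeds ten times its bound in Lemma \ref{lem:row}.
\item For each index in the list, query that row of $A$ afresh and subtract the same row of $B$. Let $V\in\R^{n\times d}$ be an orthonormal basis for the span of these vectors and the rows of $B$. If $d=0$, return $0$.
\item Sample $t=\lceil Cd/\epsilon^2\rceil$ indices $j$ independently with probabilities $p_j=\norm{V_{j,*}}_2^2/d$. For each, query column $j$ of $A$ and subtract $B_{*,j}$ to obtain $\tilde R_{*,j}$. Let $\hat Y$ be $BV$ plus the average of the matrices $\tilde R_{*,j}V_{j,*}/p_j$.
\item Return $B'=\hat Y_kV^T$.
\end{enumerate}

\begin{lemma}[Refinement]\label{lem:refine}
If $B$ has rank at most $k$ and $\Phi(B)\le\rho^2$, then with probability at least $1/2$ Algorithm 2 returns $B'$ with $\Phi(B')\le\Phi^*+\epsilon\rho^2$. It always makes $O\big(nk\log n\cdot(\frac{q}{\epsilon\eta^2}+\frac1{\epsilon^3})\big)$ queries, multiplied by $r$ if the oracle is noisy.
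\end{lemma}
\begin{proof}
The query bound follows from the cutoffs and $d=O(s\log n)$. For correctness, note that \eqref{eq:promise} holds, with $\sigma^2\le1/r$ for a noisy oracle and $\sigma=0$ for an exact one. The cutoffs are reached with probability at most $2/10$. We analyze the run without them.

Let $\sigma_i^2=\sum_j\sigma_{ij}^2$. Call row $i$ \emph{good} if $2\norm{R_{i,*}}_2^2\ge3u_i+\sigma_i^2$. By Lemma \ref{lem:row},
\begin{align}\label{eq:good}
\norm{R_{i,*}}_2^2+\sigma_i^2\le\frac{3\lambda_i}{s}\ \text{ for good }i,\qquad\sum_{i\text{ not good}}\norm{R_{i,*}}_2^2\le\frac{25\sigma^2}{\eta^2}.
\end{align}
Let $U$ contain the top $k$ left singular vectors of $A$. For the analysis only, define
$$X=U^TB+\sum\frac1{\lambda_i}U_{i,*}^T\tilde R_{i,*},$$
where the sum is over the trials that output a good index $i$, and $\tilde R_{i,*}$ is the vector read for that trial. The rows of $X$ lie in the span of $V$. The trials are independent, and $\E X=U^TB+\sum_{i\text{ good}}U_{i,*}^TR_{i,*}$. Adding the squared bias and the variances, and using \eqref{eq:good},
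$$\E\norm{U^TA-X}_F^2\le\frac{25\sigma^2}{\eta^2}+\sum_{i\text{ good}}\norm{U_{i,*}}_2^2\,\frac{\norm{R_{i,*}}_2^2+\sigma_i^2}{\lambda_i}\le\frac{25\sigma^2}{\eta^2}+\frac{3k}s\le\frac\epsilon{20}.$$
Also $\norm{A-UX}_F^2=\norm{A-A_k}_F^2+\norm{U^TA-X}_F^2$. Let $Y=AV$. The best rank-$k$ approximation of $A$ with rows in the span of $V$ is $Y_kV^T$. So with probability at least $9/10$,
\begin{align}\label{eq:span}
\norm{A-Y_kV^T}_F^2\le\norm{A-A_k}_F^2+\epsilon/2.
\end{align}

Given $V$, the estimate $\hat Y$ is unbiased for $Y$, and $\E\norm{\hat Y-Y}_F^2\le d(\norm{R}_F^2+\sigma^2)/t\le\epsilon^2/C$. So $\zeta=\norm{\hat Y-Y}_F\le\epsilon/16$ with probability at least $9/10$. By the optimality of $\hat Y_k$ we have $\norm{Y-\hat Y_k}_F\le\norm{Y-Y_k}_F+2\zeta$. Moreover $\norm{Y-Y_k}_F\le\norm{Y-BV}_F\le1$. Hence
$$\norm{A-B'}_F^2=\norm{A-YV^T}_F^2+\norm{Y-\hat Y_k}_F^2\le\norm{A-Y_kV^T}_F^2+4\zeta+4\zeta^2.$$
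Together with \eqref{eq:span} and a union bound, this proves the lemma.
\end{proof}

We do not know $\Phi^*$, so we will try every scale. At scales that are too small, Algorithm 2 may return a poor matrix. We protect against this by comparing candidates, which is much easier than estimating their errors.

\begin{lemma}[Comparison]\label{lem:compare}
Given $B_1,B_2$, $\alpha\le1$ and $\beta\le1/2$, with $O(\alpha^{-2}\log(1/\beta))$ queries we can select one of the two matrices so that, with probability $1-\beta$, its value of $\Phi$ is at most $(1+\alpha)\min(\Phi(B_1),\Phi(B_2))$.
\end{lemma}
\begin{proof}
Let $L=B_1-B_2$ and $M=\max(\Phi(B_1),\Phi(B_2))$. Then $\Phi(B_2)-\Phi(B_1)=\norm{L}_F^2+2\ip{L,A-B_1}$ and $\norm{L}_F^2\le4M$. Lemma \ref{lem:est} with $W=|L|$ estimates this difference to within $\alpha M/2$. We select according to the sign of the estimate. If the selection is wrong, the smaller value is at least $(1-\alpha/2)M\ge M/(1+\alpha)$.
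\end{proof}

\paragraph{Algorithm 3: Low-Rank Approximation from Spike Search}
\begin{enumerate}
\item Set $B=0$. List the scales $\rho=2(n+\nu),\,(n+\nu),\,\frac12(n+\nu),\dots$ that are at least $\nu$. Let $\ell$ be their number and let $J=\lceil\log_2(10\ell)\rceil$.
\item For each scale in decreasing order, repeat the following $J$ times. Run Algorithm 2 on $B$ to obtain $B'$. Then replace $B$ by the matrix that Lemma \ref{lem:compare} selects from $B$ and $B'$, using $\alpha=\epsilon/(2\ell J)$ and $\beta=1/(10\ell J)$.
\item Return $B$ in factored form.
\end{enumerate}

\begin{theorem}[Low-Rank Approximation Is Equivalent to Spike Search]\label{thm:main}
For every class and every $0<\eta\le1/10$,
$$Q(n,k,\epsilon,\delta)=\tilde O\left(\frac{nk}{\epsilon\eta^2}\cdot\bar S\Big(n,k,\eta,\frac\delta{2n}\Big)+\frac{nk}{\epsilon^3}\right).$$
The same bound holds for $Q^*$ and $S^*$ with an extra factor $1/(\epsilon\eta^2)$. Outside its calls to the spike solver, the algorithm runs in $\tilde O(n\poly(k/(\epsilon\eta)))$ time. Conversely,
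$$S(n,k,\tfrac1{10},10\delta)\le Q(n,k+2,1,\delta),$$
and the same inequality holds for $S^*$ and $Q^*$.
\end{theorem}
\begin{proof}
We may assume $\epsilon\le1/32$. With probability at least $9/10$ all comparisons succeed. Since $(1+\alpha)^{\ell J}\le1+\epsilon$, the current $\Phi(B)$ is then always within a factor $1+\epsilon$ of the least value of $\Phi$ among the matrices seen so far.

Suppose that $\Phi(B)\le\rho^2/2$ when scale $\rho$ begins. This is true for the first scale, since $\norm{A}_F\le n$. Then $\Phi(B)\le\rho^2$ throughout the scale. By Lemma \ref{lem:refine}, one of the $J$ refinements succeeds except with probability $1/(10\ell)$. From then on,
\begin{align}\label{eq:invariant}
\Phi(B)\le(1+\epsilon)(\Phi^*+\epsilon\rho^2).
\end{align}
If $\rho^2\ge32\Phi^*$, the right side is at most $(\rho/2)^2/2$ and $\rho/2\ge\nu$, so our assumption holds at the next scale. We therefore reach a scale with $\rho^2<32\Phi^*$, where \eqref{eq:invariant} gives $\Phi(B)\le(1+\epsilon)(1+32\epsilon)\Phi^*$. The total failure probability is at most $2/10$, and rescaling $\epsilon$ gives \eqref{eq:goal}.

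There are $\ell J=\tilde O(1)$ refinements and comparisons. Every spike call has scale at least $\rho/(2n)\ge\delta/(2n)$, so Lemmas \ref{lem:refine} and \ref{lem:compare} give the query bounds.

For the running time, view all the sets $P$ at one level as a single sequence of coin flips. Drawing the geometric gaps between successes generates these sets in time proportional to their total size, and skips the empty trials. We keep all low-rank matrices in factored form. This lets us sample entries of $B_1-B_2$ by their squares after $O(nk^2)$ work. The remaining steps are products and decompositions of matrices with one dimension $\tilde O(\poly(k/\epsilon))$.

For the converse, take a spike instance with $\eta=1/10$. Adding the two entries of the spike to $B$ shows that $\norm{A-A_{k+2}}_F\le\tau/10$. Approximate $A$ with rank $k+2$, $\epsilon=1$ and $\nu=\tau/10$. With probability at least $2/3$ the output $\hat A$ has $\norm{A-\hat A}_F\le\sqrt3\tau/10<\tau/5$. The largest entry of $|\hat A-B|$ then belongs to the spike.
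\end{proof}

The converse uses very little of the approximation guarantee, which gives the following.

\begin{corollary}[Accuracy Amplification]\label{cor:boost}
Let $\alpha,q\ge1$. Suppose that for every $n'\le n$, $A\in\C_{n'}$ and $\nu>0$, an algorithm making $qn'$ exact queries outputs, with probability at least $2/3$, a matrix $\hat A$ of any rank with
$$\norm{A-\hat A}_{\max}\le\alpha(\norm{A-A_{k+2}}_F+\nu).$$
Then $Q(n,k,\epsilon,\delta)=\tilde O(nkq\alpha^2/\epsilon+nk/\epsilon^3)$.
\end{corollary}
\begin{proof}
On a spike instance with $\eta=1/(10\alpha)$, take $\nu=\eta\tau$. Then $\norm{A-\hat A}_{\max}\le\tau/5$, which identifies the spike. Apply Theorem \ref{thm:main}.
\end{proof}

\section{Spike Search in Convex Classes}\label{sec:convex}

Let $\C$ be convex and write $D=D(n,k,\delta)$. Consider a spike instance with $\eta=1/10$, in units where $\tau=1$. Then $\delta\le1$ and $\norm{R}_F\le3$. After reading the diagonal we know the compact convex set
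$$\K=\{A'-B:\ A'\in\C_n,\ A'\text{ has the same diagonal as }A,\ \norm{A'-B}_F\le3\},$$
which contains $R$. A \emph{signed entry} is a function $f(X)=\pm X_{ij}$ with $i\ne j$. Any matrix $L$ defines an affine upper bound for $f$ on $\K$:
$$b_{f,L}(X)=\ip{L,X}+\max_{X'\in\K}\big(f(X')-\ip{L,X'}\big).$$
The gap $b_{f,L}(X)-f(X)$ is nonnegative on $\K$, affine in $X$, and continuous and convex in $L$. The next lemma makes the average gap small without knowing $X$.

\begin{lemma}[Uniform Affine Bounds]\label{lem:affine}
For any nonempty set $\F$ of signed entries there are matrices $W$ and $(L^f)_{f\in\F}$ with $|L^f|\le W$ and $\norm{W}_F^2\le D$ such that for every $X\in\K$,
$$\frac1{|\F|}\sum_{f\in\F}\big(b_{f,L^f}(X)-f(X)\big)\le\frac1{10}.$$
\end{lemma}
\begin{proof}
First fix $X\in\K$, and let $W$ dominate $B+X$ with $\norm{W}_F^2\le D$. The matrix $B+X$ is within distance $3$ of rank $k$. For every $X'\in\K$, the perturbation $X'-X$ is admissible and has norm at most $6$. So for each $f$, Definition \ref{def:dom} gives
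$$\min_{|L|\le W}\big(f(X'-X)-\ip{L,X'-X}\big)=f(X'-X)-\ip{W,|X'-X|}\le\theta(6+3+1)=\frac1{10}.$$
By the minimax theorem, one matrix $L^f$ with $|L^f|\le W$ achieves this for all $X'\in\K$. Equivalently, $b_{f,L^f}(X)-f(X)\le1/10$.

Now let $\mathcal L$ be the set of families $(L^f)_{f\in\F}$ with $\sum_e\max_f(L^f_e)^2\le D$. This set is compact and convex. We have shown that for each $X\in\K$, some member of $\mathcal L$ has average gap at most $1/10$. The average gap is convex on $\mathcal L$ and affine on $\K$, so by the minimax theorem one member works for all $X$. Set $W_e=\max_f|L_e^f|$.
\end{proof}

\paragraph{Algorithm 4: Spike Search by Halving}
\begin{enumerate}
\item Read the diagonal, and let $\F$ be the set of all signed entries.
\item While $|\F|\ge16$, take the matrices $L^f$ of Lemma \ref{lem:affine}. Use Lemma \ref{lem:est} to estimate every $b_{f,L^f}(R)$ to within $1/4$, and delete each $f$ whose estimate is below $3/4$.
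\item Run direct search on the entries that remain.
\end{enumerate}

\begin{lemma}[Spike Search]\label{lem:spike}
For every convex class, $S^*(n,k,\frac1{10},\delta)=O(n+D(n,k,\delta)\log^2n)$.
\end{lemma}
\begin{proof}
Since $\norm{R}_F^2+\eta^2\le10$, one round of estimates takes $O((1+D)\log n)$ queries and fails with probability at most $n^{-10}$. Suppose the estimates are accurate. Some signed entry $f$ of the spike has $b_{f,L^f}(R)\ge f(R)\ge1$, so it is never deleted.

Any $f$ that survives a round has $b_{f,L^f}(R)\ge1/2$. If it is not one of the four signed entries of the spike, then $f(R)\le1/10$, so its gap is at least $4/10$. Gaps are nonnegative and average at most $1/10$. Hence at most $|\F|/4+4\le|\F|/2$ signed entries survive. We may therefore stop after $O(\log n)$ rounds, and Lemma \ref{lem:direct} completes the proof.
\end{proof}

\section{Query Lower Bounds}\label{sec:lower}

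\subsection{Noisy Queries}

\begin{theorem}[Characterization by the Dominance Number]\label{thm:dom}
Let $c_0=10^6$. For every convex class,
\begin{align*}
Q(n,k,\epsilon,\delta)\le Q^*(n,k,\epsilon,\delta)&=\tilde O\left(\frac{nk}{\epsilon^2}\cdot\bar D\Big(n,k,\frac\delta{2n}\Big)+\frac{nk}{\epsilon^4}\right),\\
Q^*(n,k+c_0,1/c_0,\delta)&\ge D(n,k,\delta)/4.
\end{align*}
\end{theorem}
\begin{proof}
The upper bound combines Theorem \ref{thm:main} with Lemma \ref{lem:spike}.

For the lower bound, fix an algorithm for rank $k'=k+c_0$ and accuracy $1/c_0$ that makes at most $q$ queries. Fix $A\in\C_n$, let $\rho=\norm{A-A_k}_F+\delta$, and give the algorithm $\nu=\rho$. Let $q_e$ be the expected number of queries it makes to $e$ when the oracle for $A$ is exact. Set $W_e=2\sqrt{q_e}$, so that $\norm{W}_F^2\le4q$. We show that $W$ satisfies \eqref{eq:local}.

If it does not, there is an admissible $\Delta$ with
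$$\norm{\Delta}_F\le\rho,\qquad\norm{\Delta}_{\max}>\theta\rho,\qquad\sum_e\sqrt{q_e}|\Delta_e|\le\rho/2.$$
We first check that no output is correct for both $A$ and $A+\Delta$. Let $X$ be either matrix. Then $\norm{X-A_k}_F\le2\rho$, so $\norm{X-X_{k'}}_F\le2\rho$, and the singular values of $X$ satisfy $s_{k'+1}(X)^2\le4\rho^2/c_0$. A correct output $B$ has $\norm{X-B}_F^2\le\norm{X-X_{k'}}_F^2+5\rho^2/c_0$. Weyl's inequality gives $s_j(X-B)\ge s_{j+k'}(X)$. Summing the squares over $j\ge2$, as in \cite{Gu15}, we get
$$\norm{X-B}_{\max}^2\le s_1(X-B)^2\le s_{k'+1}(X)^2+5\rho^2/c_0\le9\rho^2/c_0<(\theta\rho/2)^2.$$
This cannot hold for both choices of $X$.

We next build an oracle for $A+\Delta$. If $\Delta_e=0$, it answers $A_e$. Otherwise let
$$\pi_e=\min\left\{1,\frac{|\Delta_e|}{2\rho\sqrt{q_e}}\right\},$$
with $\pi_e=1$ when $q_e=0$. The oracle answers $A_e+\Delta_e/\pi_e$ with probability $\pi_e$, and $A_e$ otherwise. It is unbiased, and exact on the diagonal. Its variance at $e$ is $\Delta_e^2(1/\pi_e-1)\le2\rho\sqrt{q_e}|\Delta_e|$, so its noise level is at most $\rho$.

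Couple the run on this oracle with the run on the exact oracle for $A$. They agree until the first answer different from $A$, and such an answer occurs with probability at most $\sum q_e\pi_e\le1/4$. So the run on $A$ is correct for $A$ with probability at least $2/3$, and correct for $A+\Delta$ with probability at least $2/3-1/4$. These events are disjoint, which is a contradiction.
\end{proof}

\subsection{Exact Queries}

We begin with the folklore bound.

\begin{lemma}[Hidden Entry Bound]\label{lem:folk}
For every class, $Q(n,k+2,1,\delta)\ge H(n,k,10\delta)/3$.
\end{lemma}
\begin{proof}
Take $A$, $\tau$ and the pairs from the definition of $H$, and set $\nu=\tau/10$. Both $A$ and each perturbed matrix $A+\Delta$ are within $\tau/10$ of rank $k+2$. A correct output is thus within $\tau/5$ of the input, and no output is correct for both. So on input $A$, the algorithm queries each of the pairs with probability at least $1/3$.
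\end{proof}

The main step is to show that a nearly quadratic dominance number forces this bound to be nearly quadratic at a smaller size.

\begin{lemma}[Exact Hiding from Dominance]\label{lem:exact}
There is a constant $C$ such that the following holds for every convex class. If $\gamma\ge1$, $m\ge2$, $n\ge C(\gamma m)^{16}$ and $D(n,k,\delta)\ge n^2/\gamma$, then
$$H(m,k,\delta/n)\ge\frac1{4\gamma}\binom m2.$$
\end{lemma}
\begin{proof}
For $A\in\C_n$ let $\rho=\norm{A-A_k}_F+\delta$. Call an entry \emph{free} if some admissible $\Delta$ with $\norm{\Delta}_F\le\rho$ exceeds $\theta\rho$ in absolute value there. The indicator matrix of the free entries satisfies \eqref{eq:local}. So some $A$ has at least $n^2/\gamma$ free entries. Fix this $A$ and use units where $\rho=1$.

The set $G$ of pairs that contain a free entry has density at least $1/\gamma$ among all pairs. For each $g\in G$, fix a witnessing perturbation and write it as $\Delta^g=\Sigma^g+E^g$. Here $\Sigma^g$ is supported on the pair $g$, $E^g$ vanishes there, $\norm{\Sigma^g}_{\max}>\theta$, and $\norm{E^g}_F\le1$. Set
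$$M=\lceil32\gamma m\rceil,\qquad N=\lceil32\gamma(M+m)^2\rceil,\qquad\xi^2=2\gamma N^3/n,\qquad t=\frac1{m^2N}.$$
Since $N=O(\gamma^3m^2)$, a large enough $C$ ensures that $N\le n$, $\xi\le t\theta/80$ and $t\theta/4\ge1/n$.

\medskip\noindent\textbf{Making the remainders small:}
Let $U$ be a uniformly random set of $N$ indices, and let $G_U$ be the set of pairs of $G$ inside $U$. Each entry of $A-A_k$ lies in $U^2$ with probability at most $N/n$. Conditioned on $g\subseteq U$, the same is true for each nonzero entry of $E^g$, because $E^g$ has zero diagonal. Therefore the left side of
\begin{align}\label{eq:small}
\norm{(A-A_k)[U]}_F^2+\sum_{g\in G_U}\norm{E^g[U]}_F^2\le\xi^2
\end{align}
has expectation at most $N^3/n$, and \eqref{eq:small} fails with probability at most $1/(2\gamma)$. The expected density of $G_U$ among the pairs of $U$ is at least $1/\gamma$. So we can fix $U$ for which \eqref{eq:small} holds and this density is at least $1/(2\gamma)$. From now on we restrict all matrices to $U$.

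\medskip\noindent\textbf{Bounding leverage scores:}
For an entry $e\in U^2$, let $a_e=(\Delta^g_e)_{g\in G_U}\in\R^{G_U}$. For a set $T$ of entries, let $\Pi_T$ be the orthogonal projection onto the span of $\{a_e:e\in T\}$. Let $\ell_T(g)=(\Pi_T)_{gg}$ for $g\in G_U$, and $\ell_T(g)=0$ for other pairs. These scores increase with $T$ and sum to the rank of $\Pi_T$. Hence
\begin{align}\label{eq:lev}
\sum_g\big(\ell_{T\cup T'}(g)-\ell_T(g)\big)\le|T'|.
\end{align}

Choose uniformly at random disjoint sets $P_0,I\subseteq U$ of sizes $m-2$ and $M$, an index $j\in U\setminus(P_0\cup I)$, and an index $i\in I$. Let $P=P_0\cup\{i,j\}$ and $g=\{i,j\}$. Then $P$ is a uniform set of size $m$, and $g$ is a uniform pair in $P$. Let $Z$ be $P^2$ with the two entries of $g$ removed, and define
$$T=(P_0\cup I)^2,\qquad T'=(P_0\times\{j\})\cup(\{j\}\times P_0).$$
We have $Z\subseteq T\cup T'\cup\{(j,j)\}$ and $a_{(j,j)}=0$, so $\ell_Z(g)\le\ell_{T\cup T'}(g)$.

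Given $P_0$, $I$ and $i$, the set $T$ is fixed and $j$ is uniform among at least $N/2$ indices. So $\E\ell_T(g)\le2(M+m)^2/N$. Given $P_0$, $I$ and $j$, both $T$ and $T'$ are fixed and $i$ is uniform in $I$. So \eqref{eq:lev} gives $\E[\ell_{T\cup T'}(g)-\ell_T(g)]\le2m/M$. Adding these bounds gives $\E\ell_Z(g)\le1/(8\gamma)$.

Call $g$ \emph{good for $P$} if $g\in G_U$ and $\ell_Z(g)\le1/2$. By Markov's inequality, this happens with probability at least $\frac1{2\gamma}-\frac1{4\gamma}$. Fix a set $P$ with at least $\binom m2/(4\gamma)$ good pairs.

\medskip\noindent\textbf{Canceling the remainders:}
Let $g$ be good, let $\mathbf 1_g$ be the corresponding unit vector, and set $c=\mathbf 1_g-\Pi_Z\mathbf 1_g$. Then $c_g\ge1/2$, $\norm{c}_2\le1$ and $\norm{c}_1\le N$. Since $c$ is orthogonal to $a_e$ for every $e\in Z$, the matrix
$$\Psi^g=\sum_{h\in G_U}c_h\Delta^h[P]$$
vanishes outside the pair $g$. Let $O=\sum_hc_hE^h$. By \eqref{eq:small} and Cauchy--Schwarz, $\norm{O}_F\le\xi$. On the pair $g$ we have $\Psi^g=c_g\Sigma^g+O$, so $\norm{\Psi^g}_{\max}\ge\theta/2-\xi\ge\theta/4$.

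The matrix $\Psi^g$ may use negative coefficients, so it need not be admissible. Write $c=c^+-c^-$ with nonnegative parts, and let $Y^g=\sum_hc_h^-\Delta^h[P]$. We claim that $\norm{Y^g}_F\le2\xi$. The terms $E^h$ contribute at most $\xi$, again by Cauchy--Schwarz. A term $\Sigma^h$ contributes only if $h\subseteq P$ and $h\ne g$. For such $h$, $\Psi^g$ vanishes on the pair $h$, so $c_h\Sigma^h=-O$ there. These pairs have disjoint entries, so together they contribute at most $\norm{O}_F\le\xi$.

Finally, set $A'=A[P]+t\sum_{g\text{ good}}Y^g$. Each of $A'$ and $A'+t\Psi^g$ equals $A[P]$ plus a nonnegative combination of the matrices $\Delta^h[P]$, with total weight at most $tm^2N=1$. So all of them lie in $\C_m$. Let $\tau=t\theta/4$. Then $\norm{t\Psi^g}_{\max}\ge\tau$, and
$$\norm{A'-A_k[P]}_F\le\xi+tm^2\xi\le2\xi\le\tau/10.$$
In the original units $\tau\ge\rho/n\ge\delta/n$. Thus $A'$ and the good pairs witness the bound on $H$.
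\end{proof}

Call a function $F(n,k,\delta)$ \emph{truly subquadratic} if for every fixed $k$ and $a>0$ there is $b>0$ such that $F(n,k,n^{-a})=O(n^{2-b})$.

\begin{theorem}[Hidden Entries Are the Only Obstruction]\label{thm:dichotomy}
For a convex class the following are equivalent.
\begin{enumerate}
\item The exact query complexity $Q$ is truly subquadratic for every fixed $\epsilon$.
\item The hiding number $H$ is truly subquadratic.
\item The dominance number $D$ is truly subquadratic.
\item The noisy query complexity $Q^*$ is truly subquadratic for every fixed $\epsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (4) implies (1), and Lemma \ref{lem:folk} shows that (1) implies (2).

Assume (2), and fix $k$ and $a$. Choose $b\in(0,1]$ with $H(m,k,m^{-64(a+1)})=O(m^{2-b})$. For large $n$, let $m=\lfloor n^{1/32}\rfloor$ and $\gamma=n^{b/64}$. Then $n\ge C(\gamma m)^{16}$ and $n^{-a-1}\ge m^{-64(a+1)}$. If $D(n,k,n^{-a})\ge n^2/\gamma$, Lemma \ref{lem:exact} gives $H(m,k,m^{-64(a+1)})=\Omega(m^{2-b/2})$. This is impossible for large $n$, so (3) holds.

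Assume (3). By Theorem \ref{thm:dom}, it suffices to show that $D(n',k,n^{-a-2})/n'\le n^{1-\Omega(1)}$ for all $n'\le n$. For $n'\le\sqrt n$ this follows from $D\le n'^2$. For larger $n'$ we have $n^{-a-2}\ge n'^{-2a-4}$, and it follows from (3).
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Locally PSD and Sectorial Matrices}

A symmetric matrix is \emph{$m$-locally PSD} if all its principal submatrices of order at most $m$ are PSD (see, e.g., \cite{BDMS22}). Such a matrix may have negative eigenvalues, so arguments based on $A^{1/2}$ do not apply to it. More generally, for $\kappa\ge1$, call a possibly nonsymmetric $A$ \emph{$(m,\kappa)$-sectorial} if
\begin{align}\label{eq:sector}
|x^TAy|\le\kappa\max(|x^TAx|,|y^TAy|)
\end{align}
whenever $x$ and $y$ are supported on a common set of at most $m$ indices. By Cauchy--Schwarz, $m$-locally PSD matrices satisfy this with $\kappa=1$. The definition also covers the usual sectorial matrices. If $A=X+Y$, where $X$ is PSD, $Y$ is skew-symmetric and $|x^TYy|\le t\sqrt{x^TXx\cdot y^TXy}$ for all $x,y$, then \eqref{eq:sector} holds with $\kappa=1+t$.

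\begin{theorem}[Local Semidefiniteness Suffices]\label{thm:local}
For $(k+2,\kappa)$-sectorial matrices, and in particular for $(k+2)$-locally PSD matrices, guarantee \eqref{eq:goal} can be achieved with $\tilde O(n\kappa^2k^4/\epsilon+nk/\epsilon^3)$ exact queries in $\tilde O(n\poly(\kappa k/\epsilon))$ time. For $(k-2)$-locally PSD matrices with $k\ge3$, it requires $\Omega(n^2)$ queries for some $\delta=n^{-O(k^2)}$.
\end{theorem}
\begin{proof}
We solve the spike problem with $\eta=1/(20\kappa k)$. The barycentric spanner algorithm of \cite{AK08} finds, in $n\poly(k)$ time, a set $Z$ of at most $k$ indices such that every row of $B$ can be written as $B_{i,*}=\sum_{z\in Z}c_{iz}B_{z,*}$ with $|c_{iz}|\le2$. For $i\notin Z$, let $x_i=\mathbf 1_i-\sum_zc_{iz}\mathbf 1_z$. Then $x_i^TB=0$ and $\norm{x_i}_2^2\le5k$.

Suppose the spike $\{i,j\}$ avoids $Z$, and say $|R_{ij}|\ge\tau$. Let $E$ be $R$ with the two entries of the spike set to zero. Then
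$$x_i^TAx_j=R_{ij}+x_i^TEx_j,\qquad x_i^TAx_i=x_i^TEx_i,\qquad x_j^TAx_j=x_j^TEx_j.$$
Each term involving $E$ is at most $5k\eta\tau$ in absolute value. Both vectors are supported on $Z\cup\{i,j\}$, so \eqref{eq:sector} gives $\tau\le(1+\kappa)5k\eta\tau\le\tau/2$, a contradiction. Hence the spike meets $Z$, and direct search on those rows and columns finds it with $2kn$ queries. Theorem \ref{thm:main} gives the upper bound.

For the lower bound, let $m=k-2\le n$ and let $V$ be the $n\times m$ Vandermonde matrix with nodes $1,\dots,n$. Every $m\times m$ principal submatrix of $VV^T$ is positive definite with integer entries of size $n^{O(m)}$. Its determinant is at least $1$, so its least eigenvalue is at least $n^{-O(m^2)}$. The matrix $A=VV^T/(mn^{2m})$ has rank $m$ and entries at most $1/2$. It remains $m$-locally PSD after we add a suitable $\tau=n^{-O(m^2)}$ to both entries of any pair. So $H(n,m,\tau)=\binom n2$, and Lemma \ref{lem:folk} applies.
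\end{proof}

\subsection{Directed Metrics}

A \emph{directed metric} is a matrix with zero diagonal and $A_{ij}\le A_{il}+A_{lj}$ for all $i,j,l$. After scaling, examples include shortest path distances in strongly connected digraphs and hitting times of irreducible Markov chains. This is a convex class, so we only need to exhibit weights.

\begin{theorem}[Directed Metrics]\label{thm:metric}
For directed metrics, $D(n,k,\delta)=O(9^kn)$. Hence guarantee \eqref{eq:goal} can be achieved with $\tilde O(9^knk/\epsilon^2+nk/\epsilon^4)$ queries, even with noise.
\end{theorem}
\begin{proof}
Let $\rho=\norm{A-A_k}_F+\delta$ and $r=\theta\rho$. The matrix $d=A+A^T$ is a pseudometric. Let $Z$ be a maximal set of indices with pairwise distances $d$ greater than $r$. Given $i\ne j$, choose $z\in Z$ with $d_{iz}\le r$. Every directed metric $X$ satisfies
$$-(X_{iz}+X_{zi})\le X_{ij}-X_{iz}-X_{zj}\le0.$$
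Applying this to $A$ and to $A+\Delta$ gives $|\Delta_{ij}|\le r+2|\Delta_{iz}|+|\Delta_{zi}|+|\Delta_{zj}|$. So weight $2$ on the rows and columns of $Z$ dominates $A$, and $\norm{W}_F^2\le8n|Z|$.

We bound $|Z|$ with the volume argument of Danzer and Gr\"unbaum \cite{DG62}. The matrix $L=A_k+A_k^T$ has rank at most $2k$ and $\norm{d-L}_F\le2\rho$. Thus only $O(1)$ entries of $|d-L|$ exceed $r/10$. Deleting one index of each leaves a set $Z'\subseteq Z$ with $\norm{(d-L)[Z']}_{\max}\le r/10$. Let $x_i$, for $i\in Z'$, be the rows of $L[Z']$, and let $K$ be their convex hull.

For distinct $i,j\in Z'$, consider the linear function $\psi(x)=x(i)-x(j)$. By the triangle inequality, $|\psi|\le d_{ij}+r/5$ on $K$. Also $\psi(x_i)\le-d_{ij}+r/5$ and $\psi(x_j)\ge d_{ij}-r/5$. Since $d_{ij}>r$, the function $\psi$ is negative on $\frac23x_i+\frac13K$ and positive on $\frac23x_j+\frac13K$. So $K$ contains $|Z'|$ disjoint translates of $\frac13K$. Its dimension is at most $2k$, which gives $|Z'|\le3^{2k}$. Now apply Theorem \ref{thm:dom}.
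\end{proof}

This is consistent with the $\Omega(n^2)$ bound of \cite{BW18}. That bound concerns distances between two different point sets, where the matrix contains no distances within either set.

\end{document}
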